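\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dk}{\mathcal{D}}

\begin{document}

\begin{center}
{\large\textbf{Classification of the Phase Transition for\\ 0-Branes of Lattice Gauge Theories}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The 0-brane model obtained by site reduction of lattice gauge theory is studied for compact connected gauge groups. For a simple group with the Wilson action in an irreducible representation, a first order transition is proved to occur at all sufficiently low temperatures, with exactly five exceptions: the defining representations of SU(2), SU(3), Sp(2), Sp(3) and Sp(4). The transition is also proved for every U(N), and there the coexisting couplings are found asymptotically. A minimum in the ground-state energy turns out not to be necessary: Sp($n$) with $n\ge5$ has the transition and no minimum.
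\end{abstract}

Under T-duality the gauge fields of open strings turn into the coordinates of D-branes \cite{tasi},
\begin{align}
A_i\longleftrightarrow X_i/l_s^2,
\end{align}
and for coincident branes the coordinates are matrices \cite{witten}. Fatollahi \cite{f1} applied this rule to U(1) lattice gauge theory \cite{wilson}, and obtained a 0-brane whose world-line is a chain of plane rotators. Its ground-state energy has a minimum at $g_c=1.125$, and the numerically evaluated free energy shows a first order transition below $T_c=0.335$. The construction was later carried over to $\mathbb Z_N$ and SU(2), with a transition reported for each \cite{f2}. The version with varying volume was treated in \cite{f3}, and the normalization of the transfer-matrix in \cite{vf}. In \cite{f1,f2,f3} the transition is read from plots and is traced to the minimum of the ground-state energy.

This leaves open which gauge groups have the transition, and whether the minimum is its only source. Here both questions are answered at low temperature, the first one for all compact simple groups and all irreducible representations. The treatment is analytic. The decimals in the proofs are values of elementary functions, rounded in the safe direction.

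Let $\Gr$ be a compact connected group of unitary matrices, of dimension $D\geq1$. The representation used in the action is thus part of the data. On the Lie algebra we use the norm $|X|^2=\tr X^\dagger X$. The corresponding volume element is $dU$ and the total volume is $v$. As in \cite{f2} we take one spatial direction and the temporal gauge, and keep all states. The reduced Wilson action is then
\begin{align}
S_0=-\kappa\sum_\tau s(U_{\tau+1}U_\tau^{-1}),\qquad s(U)=\operatorname{Re}\tr(1-U),\qquad \kappa=1/g^2 .
\end{align}
For small steps this describes a free particle with $D$ coordinates. Matching its propagator, as was done in \cite{f1} for $D=1$, fixes the transfer-matrix:
\begin{align}\label{V}
\langle U'|\hat V|U\rangle=\Big(\frac{\kappa}{2\pi}\Big)^{D/2}e^{-\kappa\, s(U'U^{-1})}.
\end{align}
We set the lattice spacing to one. By the Peter--Weyl theorem, each irreducible representation $r$, with dimension $d_r$ and character $\chi_r$, gives a level of degeneracy $d_r^2$:
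\begin{align}\label{spec}
e^{-E_r}=\Big(\frac{\kappa}{2\pi}\Big)^{D/2}\int dU\,e^{-\kappa s(U)}\,\frac{\chi_r(U)}{d_r}.
\end{align}
The right side is positive, because every $r$ occurs in some power of $\tr U+\tr U^\dagger$. The ground state $E_0$ belongs to the trivial representation.

Let $\mu_\kappa\propto e^{-\kappa s}dU$ be normalized to one, and let $\phi_r=e^{E_0-E_r}$ be the mean of $\chi_r/d_r$ in $\mu_\kappa$. For real $\beta=1/T\ge2$ the partition function and the free energy are
\begin{align}
Z=e^{-\beta E_0}\,Y,\qquad Y=\sum_r d_r^2\,\phi_r^{\,\beta},\qquad A=-T\ln Z .
\end{align}
Write $\Dk=\kappa\,\partial/\partial\kappa$, and let $K$ stand for constants depending only on $\Gr$. The Plancherel formula, applied to the density of $\mu_\kappa$ and its derivatives, gives
\begin{align}\label{planch}
\sum_r d_r^2\,|\Dk^j\phi_r|^2\le K(1+\kappa)^{D/2},\qquad j=0,1,2 .
\end{align}

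The free energy is smooth in $\kappa$. The transition of \cite{f1} refers to the ensemble in which the conjugate variable $M=-\partial A/\partial\kappa>0$ is fixed, with Gibbs energy
\begin{align}\label{G}
G(M)=\min_{\kappa>0}\,[A+\kappa M]=-\lim_{p\to\infty}\frac Tp\ln\int_0^\infty d\kappa\,\big(Ze^{-\beta\kappa M}\big)^p .
\end{align}
This is the thermodynamic limit of $p$ 0-branes sharing one fluctuating coupling. A first order transition is a cusp of $G$, at which two couplings $\kappa_-<\kappa_+$ both give the minimum.

For $\kappa\to0$ we have $A\to+\infty$. For $\kappa\to\infty$ we have $E_0\to0$ and $\phi_r\to1$, so $A\to-\infty$, and by (\ref{planch}) it does so at most logarithmically. Hence, if $A$ is not convex in $\kappa$, some supporting line of negative slope touches it twice, and there is a transition. If $A''>0$ everywhere, $G$ is smooth.

For an orthonormal basis $X_a$ of the algebra define
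\begin{align}\label{c}
C=-\sum_aX_a^2,\qquad C_{\rm ad}=-\sum_a(\ad X_a)^2,\qquad c=\tfrac18\tr C^2-\tfrac1{16}\tr C_{\rm ad}.
\end{align}
We write Sp($n$) for the compact symplectic group of $2n\times2n$ matrices, so that Sp(1)\,=\,SU(2). The following statements will be proved.

\begin{itemize}
\item[(I)] Let $\Gr$ be irreducible, with simple Lie algebra. There is $T_0(\Gr)>0$ such that the transition occurs at every $T<T_0$, unless $\Gr$ is one of
\begin{align}\label{five}
\mathrm{SU}(2),\quad \mathrm{SU}(3),\quad \mathrm{Sp}(2),\quad \mathrm{Sp}(3),\quad \mathrm{Sp}(4)
\end{align}
in its defining representation. In these five cases $A''>0$ for all $\kappa$ and all $T<T_0$.

\item[(II)] Any $\Gr$ with $c\ge0$, simple or not, has the transition at all sufficiently low $T$. If $c>0$, as for every U(N), then $E_0$ has a negative minimum $-\Delta$. In that case there is a transition for which, as $T\to0$, $\kappa_-$ approaches the set where $E_0=-\Delta$, and
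\begin{align}\label{law}
\kappa_+=\frac{2\pi\beta}{v^{2/D}}\exp\Big(1+\frac{2\beta\Delta}{D}\Big)[1+o(1)],\qquad M=\frac{DT}{2\kappa_+}[1+o(1)].
\end{align}

\item[(III)] For every Sp($n$) in its defining representation, $E_0'<0$ and $E_0''>0$ at all couplings.
\end{itemize}

We begin with the ground state at weak coupling. For $U=e^X$,
\begin{align*}
s=\tfrac12|X|^2-\tfrac1{24}\tr X^4+O(|X|^6),\qquad
dU=\big[1+\tfrac1{24}\tr(\ad X)^2+O(|X|^4)\big]dX .
\end{align*}
In the Gaussian measure of variance $1/\kappa$, the mean of $\tr(\ad X)^2$ is $-\tr C_{\rm ad}/\kappa$. The mean of $\tr X^4$ is $(3\tr C^2-\frac12\tr C_{\rm ad})/\kappa^2$, by Wick's rule and $\sum_{a,b}|[X_a,X_b]|^2=\tr C_{\rm ad}$. Laplace's method therefore gives
\begin{align}\label{E0}
E_0=-c/\kappa+O(\kappa^{-2}),
\end{align}
and this expansion may be differentiated. For U(N) one has $C=N$ and $\tr C_{\rm ad}=2N(N^2-1)$, so $c=N/8$.

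At low temperature the excited states still matter when $\kappa$ is of order $\beta$. Let $2\eps_r$ be the Casimir $-\sum_a r(X_a)^2$, and set
\begin{align}
t=\beta/\kappa,\qquad \Theta(t)=\sum_rd_r^2\,e^{-t\eps_r}.
\end{align}
This is the heat trace of $\Gr$, so $\Theta\simeq v(2\pi t)^{-D/2}$ for $t\to0$. In particular $\Theta$ is bounded above and below by constant multiples of $1+t^{-D/2}$. We claim that, \emph{uniformly in} $\kappa>0$,
\begin{align}\label{unif}
\Dk^j\big[\ln Y-\ln\Theta(\beta/\kappa)\big]\to0\qquad(\beta\to\infty,\ \ j=0,1,2).
\end{align}
It is enough to check this along sequences on which $\kappa$ either stays bounded or tends to infinity. By (\ref{planch}), the representations with $\phi_r\le1-\delta$ contribute to $\Dk^jY$ at most
\begin{align}\label{tail}
K\beta^2(1-\delta)^{\beta-2}(1+\kappa)^{D/2}\le K\beta^{2+D/2}(1-\delta)^{\beta-2}\,\Theta(t)=o(\Theta).
\end{align}
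If $\kappa$ is bounded, $\mu_\kappa$ dominates a fixed multiple of the Haar measure. Then (\ref{tail}) covers all nontrivial $r$, and both $Y$ and $\Theta$ tend to 1, together with their derivatives.

Now let $\kappa\to\infty$, and fix a small $\eta>0$. After rescaling $X$, both $\mu_\kappa$ and the heat kernel at time $1/\kappa$ converge in $L^1$ to the same Gaussian. Hence $\sup_r|\phi_r-e^{-\eps_r/\kappa}|\to0$, and (\ref{tail}) covers all $r$ with $\eps_r>\eta\kappa$. The same representations contribute at most $Ke^{-\eta\beta/2}\Theta(t/3)=o(\Theta)$ to $\Dk^j\Theta$.

For the remaining $r$ we use $\|r(X)\|^2\le2\eps_r|X|^2$, which gives
\begin{align*}
1-\operatorname{Re}\chi_r(e^X)/d_r=-\tr r(X)^2/(2d_r)+O(\eps_r^2|X|^4).
\end{align*}
In $\mu_\kappa$ the covariance of $X$ is $\kappa^{-1}+O(\kappa^{-2})$, and $\Dk$ only inserts powers of $\kappa s$. Thus, with $x_r=t\eps_r$,
\begin{align*}
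-\beta\,\Dk^j\ln\phi_r=(-1)^jx_r\big[1+O(1/\kappa+x_r/\beta)\big],\qquad \eps_r\le\eta\kappa .
\end{align*}
For small $\eta$ it follows that
\begin{align*}
|\Dk^j(\phi_r^\beta-e^{-x_r})|\le K(\kappa^{-1}+\beta^{-1})\,e^{-x_r/3}.
\end{align*}
Summing with weights $d_r^2$ and using $\Theta(t/3)\le K\Theta(t)$, we get $\Dk^jY=\Dk^j\Theta+o(\Theta)$. Since $|\Dk^j\Theta|\le K\Theta$, this proves (\ref{unif}).

Let $\langle\eps\rangle$ and $\Var\eps$ refer to the weights $d_r^2e^{-t\eps_r}/\Theta$. Define
\begin{align}\label{Sigma}
u(t)=\langle\eps\rangle-c,\qquad \Sigma(t)=(t^2u)'=2tu-t^2\Var\eps .
\end{align}
By (\ref{unif}) and (\ref{E0}),
\begin{align}
\beta\kappa^2A''&=\beta\kappa^2E_0''+2t\langle\eps\rangle-t^2\Var\eps+o(1)\label{A1}\\
&=\Sigma(t)+O(t/\kappa)+o(1),\label{A2}
\end{align}
where the second line holds for $\kappa\ge1$. This gives two criteria.

\begin{itemize}
\item[(a)] If $\Sigma(t)<0$ for one value of $t$, the transition occurs at all sufficiently low $T$. Indeed, $A''<0$ at $\kappa=\beta/t$.

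\item[(b)] Suppose that $c<0$, that $\Sigma$ is positive and stays away from zero as $t\to0$, and that $E_0''>0$ for all $\kappa$. Then $A''>0$ everywhere at sufficiently low $T$.
\end{itemize}
For (b), note that $\Sigma/t\to2|c|$ at large $t$, so $\Sigma\ge\delta(1+t)$ for some $\delta>0$. Hence (\ref{A2}) is positive for $\kappa$ above some fixed $\kappa_0$. For $\kappa\le\kappa_0$, the quantity $\kappa^2E_0''$ has a positive lower bound, since it tends to $D/2$ at $\kappa=0$. The other terms of (\ref{A1}) tend to zero there.

Statement (II) now follows. If $c>0$, then $\Sigma/t\to-2c$ at large $t$. If $c=0$ and the first excited level has $\eps=\eps_1$ and total degeneracy $n_1$, then
\begin{align*}
\Sigma\simeq n_1t\eps_1(2-t\eps_1)e^{-t\eps_1}<0
\end{align*}
at large $t$. In both cases (a) applies.

For $c>0$ the minimum $-\Delta<0$ exists by (\ref{E0}). Put $M=DT/(2\bar\kappa)$, where $\bar\kappa$ is $\xi$ times the leading expression for $\kappa_+$ in (\ref{law}), and $\frac12\le\xi\le2$. By (\ref{unif}), we have to maximize
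\begin{align*}
-\beta E_0(\kappa)+\ln\Theta(\beta/\kappa)-D\kappa/(2\bar\kappa)+o(1).
\end{align*}
On $\kappa\le\beta^2$ the last explicit term is $o(1)$. The term $\ln\Theta$ is $O(\ln\beta)$, and is $o(1)$ for bounded $\kappa$. So the maximum on this range is $\beta\Delta+o(1)$, and it is attained near a minimizer of $E_0$. On $\kappa\ge\beta^2$ the expression equals
\begin{align*}
\ln v+\tfrac D2\ln(\kappa/2\pi\beta)-D\kappa/(2\bar\kappa)+o(1).
\end{align*}
Its maximum is $\beta\Delta+\frac D2\ln\xi+o(1)$, attained at $\kappa\simeq\bar\kappa$. The two maxima are continuous in $\xi$, so they are equal at some $\xi=1+o(1)$. This proves (\ref{law}).

For U(1), Bessel's equation gives $E_0''=1/(4\kappa^2)-2E_0'+E_0'^2$. Every stationary point is then a minimum, so there is only one. It is the point $\kappa_c=0.790$ of \cite{f1}, where $\Delta\approx0.161$, and the coexistence region extends from it up to $\kappa_+\simeq(\beta/2\pi)\,e^{1+2\beta\Delta}$.

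We turn to simple irreducible $\Gr$. Here $C$ and $C_{\rm ad}$ are multiples of the identity and $\tr C=D$. In terms of their eigenvalues,
\begin{align}
c=\tfrac{D}{16}\,(2C-C_{\rm ad}).
\end{align}
The sign of $c$ does not depend on the scale of the metric. With long roots of squared length 2 one has $C_{\rm ad}=2h^\vee$, and the Casimirs of the fundamental representations are as follows \cite{slansky}.
\begin{center}
\begin{tabular}{lll}
algebra & $h^\vee$ & $C$\\ \hline
su($N$) & $N$ & $k(N-k)(N+1)/N$\\
sp($n$) & $n+1$ & $k(2n+2-k)/2$\\
so($N$), $N\ge7$ & $N-2$ & $k(N-k)$ and $N(N-1)/8$\\
G$_2$, F$_4$, E$_6$, E$_7$, E$_8$ & $4,9,12,18,30$ & at least $4,12,\frac{52}3,\frac{57}2,60$
\end{tabular}
\end{center}
All these values are at least $h^\vee/2$, and the Casimir is superadditive in the highest weight. So $C<h^\vee$ is possible only for a fundamental representation. By the table it occurs only for the defining representations of SU(N) and Sp($n$), up to conjugation. All other cases of (I) are thus covered by (II).

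The two remaining families are simply connected, and their norm $|X|$ already has the normalization of the table. Let $\varrho$ be the Weyl vector, and put
\begin{align}
b=\tfrac12|\varrho|^2=\tfrac1{48}DC_{\rm ad},\qquad \gamma=b+c,\qquad t_1=D/(4\gamma).
\end{align}
With the volumes from \cite{macdonald}, the data are:
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lccccc}
 & $D$ & $c$ & $|c|/\gamma$ & $t_1$ & $v$\\ \hline
SU(N) & $N^2-1$ & $-\frac D{8N}$ & $\frac3{N^2-3}$ & $\frac{6N}{N^2-3}$ & $\sqrt N(2\pi)^{(N^2+N-2)/2}\big/\prod_{k=1}^{N-1}k!$\\
Sp($n$) & $2n^2+n$ & $-\frac D{16}$ & $\frac3{2n-1}$ & $\frac{12}{2n-1}$ & $2^{n^2-n/2}(2\pi)^{n^2+n}\big/\prod_{k=1}^n(2k-1)!$
\end{tabular}
\end{center}

Our main tool is the representation
\begin{align}\label{P}
\Theta(t)=\Theta_0(t)\,P(t),\qquad \Theta_0(t)=v\,(2\pi t)^{-D/2}e^{bt}.
\end{align}
Here $P(t)$ is the probability that a Brownian bridge in the algebra, from 0 to 0 in time $t$, stays in $\Omega=\{X:\|\ad X\|<2\pi\}$. For Sp($n$) this is the relation of Forrester, Majumdar and Schehr \cite{fms} between Brownian excursions and Yang--Mills theory on the sphere.

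We recall why (\ref{P}) holds for any simply connected group. The exponential maps $\Omega$ one-to-one onto $\Gr$ minus a null set. Its Jacobian is $J^2$, where $J=\prod_{\alpha>0}\sin(\alpha/2)/(\alpha/2)$ vanishes on $\partial\Omega$. So the functions $v^{-1/2}J(X)\chi_r(e^X)$ form an orthonormal basis of the Ad-invariant functions on $\Omega$. By Kirillov's formula \cite{kirillov}, each is the Fourier transform of a measure on a sphere of squared radius $2(\eps_r+b)$. It is therefore a Dirichlet eigenfunction of $-\frac12\nabla^2$ with eigenvalue $\eps_r+b$. The Dirichlet heat kernel at $(0,0)$ is thus $v^{-1}e^{-bt}\Theta$, and it also equals $(2\pi t)^{-D/2}P$.

The set $\Omega$ is convex and symmetric. By Brownian scaling, $P\le1$ is non-increasing in $t$. Further, the (B) theorem \cite{cfm} states that a centered Gaussian measure of $e^\lambda\mathcal K$ is log-concave in $\lambda$ for every symmetric convex set $\mathcal K$. Apply it to the bridge sampled at finitely many times, and pass to the limit; the same step is used for heat traces of convex bodies in \cite{fp}. This shows that $\ln P$ is concave in $\ln t$. The three properties of $P$ read
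\begin{align}\label{three}
\Theta\le\Theta_0,\qquad u\ge\frac D{2t}-\gamma,\qquad t\Var\eps\le\langle\eps\rangle+b .
\end{align}

We first show that the transition occurs for SU($N\ge4$) and Sp($n\ge5$). Suppose instead that $\Sigma\ge0$ for all $t$. Then $t^2u$ is non-decreasing. By (\ref{three}) we have $u(t_1)\ge\gamma$, so $u\ge\gamma t_1^2/t^2$ for $t\ge t_1$. Integrate $u=-(\ln\Theta+ct)'$ from $t_1$ to $t$, and use $\Theta(t_1)\le\Theta_0(t_1)$. The result is
\begin{align}\label{nec}
\ln\Theta(t)\le|c|\,t+\frac{\gamma t_1^2}{t}-\frac D2\Lambda,\qquad \Lambda=\ln(2\pi t_1)-\frac2D\ln v .
\end{align}
For these groups $|c|<\gamma$, so we may take $t=t_1\sqrt{\gamma/|c|}$. As $\Theta\ge1$, this gives
\begin{align}\label{nec2}
\Lambda\le\sqrt{|c|/\gamma}.
\end{align}
To contradict (\ref{nec2}) we use the bound
\begin{align}\label{barnes}
\sum_{k=1}^{N-1}\ln k!>\frac{N^2}2\ln N-\frac34N^2+\frac N2\ln2\pi-\frac{\ln N}{12}+\zeta'(-1)-\frac1{240N^2}.
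\end{align}
It follows from Theorem~1.2 of \cite{nemes} and Stirling's series. For $N\ge4$ the sum of the last two terms exceeds $-0.166$.

For SU(N), inserting (\ref{barnes}) gives
\begin{align*}
\Lambda>\ln6-\frac32+\ln\frac{N^2}{N^2-3}-\frac{\ln N}{6(N^2-1)} .
\end{align*}
For $N=4,5,6$ this exceeds $0.483,\ 0.408,\ 0.370$, while $\sqrt{|c|/\gamma}$ is below $0.481,\ 0.370,\ 0.302$. For $N\ge7$ we have $\Lambda>0.284$ and $\sqrt{|c|/\gamma}<0.256$. So (\ref{nec2}) fails for all $N\ge4$.

For Sp($n$) put $N=2n+1$. We use
\begin{align*}
\prod_{k=1}^n\big[(2k-1)!\big]^2=\frac{1}{2^nn!}\prod_{k=1}^{N-1}k!\,,\qquad n!<\sqrt{2\pi}\,\Big(\frac N{2e}\Big)^{N/2}.
\end{align*}
Together with (\ref{barnes}) these give, for $n\ge6$,
\begin{align*}
\Lambda>\ln6-\frac32+\ln\frac{2n+1}{2n-1}+\frac{N(\ln2-\frac14)-\frac1{12}\ln N-0.513}{nN}>0.2917+\frac{1.387}n .
\end{align*}
The polynomial $(0.2917+1.387x)^2(2-x)-3x$ decreases on $[0,\frac16]$ and exceeds $0.001$ at $x=\frac16$. Taking $x=1/n$, we see that (\ref{nec2}) fails for all $n\ge6$.

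For Sp(5) we use (\ref{nec}) at $t=2$. Here $\frac D2\Lambda>15.626$, so the right side is below $0.416$. The first five levels give
\begin{align*}
\Theta(2)>1+10^2e^{-11/2}+44^2e^{-10}+55^2e^{-12}+110^2e^{-27/2}>1.53,
\end{align*}
and $\ln1.53>0.425$. So (\ref{nec}) fails. In all these cases $\Sigma$ is therefore negative somewhere, and (a) applies.

It remains to verify (b) for the five groups (\ref{five}). We treat $E_0$ first. For Sp($n$), let $e^{\pm i\theta_j}$ be the eigenvalues of $U$, and put $\xi_j=2\kappa(1-\cos\theta_j)$. Weyl's integration formula turns (\ref{spec}) into
\begin{align}
e^{-E_0}=\mathrm{const}\int_{4\kappa>\xi_1>\dots>\xi_n>0}\ \prod_j\xi_j^{1/2}e^{-\xi_j}\Big(1-\frac{\xi_j}{4\kappa}\Big)^{1/2}\prod_{i<j}(\xi_i-\xi_j)^2\,d^n\xi ,
\end{align}
with a constant independent of $\kappa$. This is strictly increasing in $\kappa$. In the variables $\ln\xi_j$ and $\ln\kappa$ the domain is convex, and every factor is log-concave, since $\ln(1-e^{-x})$ is concave. By Pr\'ekopa's theorem, that marginals of log-concave functions are log-concave \cite{prekopa}, $E_0$ is convex in $\ln\kappa$. Being also strictly decreasing, it satisfies $\kappa E_0''\ge-E_0'>0$. This proves (III).

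For SU(3) write $\tr U=3-s+iy$. The Haar measure of class functions is proportional to $\sqrt Q\,ds\,dy$ on the region $Q>0$ \cite{kaiser}, where
\begin{align*}
Q=s^3(4-s)-2(s^2-18s+54)y^2-y^4 .
\end{align*}
On this region $0<s<\frac92$ and $y^2\le s^2/3$. Direct differentiation shows
\begin{align}
\partial_s\big[(12s-3s^2+y^2)\sqrt Q\big]+\partial_y\big[(18-4s)y\sqrt Q\big]&=(48-16s)\sqrt Q,\label{id1}\\
\partial_s\big[(18-4s)y^2\sqrt Q\big]+\partial_y\big[(s^2-3y^2)y\sqrt Q\big]&=(s^2-19y^2)\sqrt Q.\label{id2}
\end{align}
Put $\int\sqrt Q\,dy=s^3h(s)$ and $\int y^2\sqrt Q\,dy=f(s)$. The function $h$ is continuous and positive on $[0,\frac92)$, is smooth there except at $s=4$, and vanishes at $s=\frac92$. Integrating (\ref{id1}) and (\ref{id2}) over $y$ gives
\begin{align*}
f'=-s^4[h+3(4-s)h'],\qquad s^5h=15f+(18-4s)f'.
\end{align*}
Differentiating the second relation and eliminating $f$,
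\begin{align}\label{ode}
s(9-2s)h''+4(9-s)h'+\frac{12h}{4-s}=0 .
\end{align}

At $s=0$ this gives $h'=-h/12$ and $h''=-h/54$. At a zero of $h''$ in $(0,4)$, equation (\ref{ode}) gives $h'<0$, and its derivative gives
\begin{align*}
s(9-2s)h'''=8h'\,\frac{5-s}{4-s}<0 .
\end{align*}
So $h''$ cannot rise to zero, and $h$ is concave and decreasing on $[0,4]$. On $(4,\frac92)$ the function $\sigma=-h'/h$ obeys
\begin{align*}
s(9-2s)\sigma'=s(9-2s)\sigma^2-4(9-s)\sigma-\frac{12}{s-4}.
\end{align*}
The right side is negative at $\sigma=\frac43$, so $\sigma$ cannot cross this value upwards. But $\sigma$ is unbounded above near $s=\frac92$, where $h$ vanishes. Hence $\sigma>\frac43$ on the whole interval.

Let $\bar s$ be the mean of $s$ in $\mu_\kappa$. Since $h$ decreases, $\bar s<4/\kappa$. Integrating (\ref{id1}) against $e^{-\kappa s}$ gives $48-16\bar s\le12\kappa\bar s$. Thus $\nu=4/\bar s-\kappa$ lies in $(0,\frac43]$.

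We compare the density of $s$ with the Gamma density proportional to $s^3e^{-4s/\bar s}$, which has the same mean; this is the crossing argument of \cite{kn}. The ratio of the two densities is proportional to $he^{\nu s}$. It is log-concave up to $s=4$ and non-increasing afterwards, so it exceeds 1 exactly on an interval $(s_1,s_2)$. Integrating $(s-s_1)(s-s_2)$ against the difference of the densities gives $\Var s\le\bar s^2/4<4/\kappa^2$. Hence $E_0''=4/\kappa^2-\Var s>0$ for SU(3) as well.

Finally we show that $\Sigma>0$ for the five groups. By (\ref{Sigma}) and (\ref{three}),
\begin{align}\label{small}
\Sigma\ge t(u-\gamma)\ge\tfrac D2-2\gamma t .
\end{align}
This settles all $t<t_1$, including the limit $t\to0$. For SU(2) and Sp(2) we have $|c|\ge\gamma$, so $u-\gamma\ge\langle\eps\rangle>0$ for every $t$, and these two groups are done. For SU(3), Sp(3) and Sp(4) we still need $t\ge t_1$, where $t_1=3,\ \frac{12}5,\ \frac{12}7$ respectively.

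Take any $m$ and $t\ge t_*$. Since $t^2\Var\eps\le\langle(t\eps-m)^2\rangle$,
\begin{align*}
\Theta\,\Sigma\ge\sum_rd_r^2\,e^{-t\eps_r}q(t\eps_r),\qquad q(x)=2|c|t_*-m^2+(2m+2)x-x^2 .
\end{align*}
Let $\eps_1<\eps_2$ be the first two excited levels, and $n_1$ the degeneracy of the first. Choose $B$ and $R$ with
\begin{align*}
B\ge\max_{x\ge0}\big[-q(x)e^{-x/3}\big],\qquad R\ge\Theta_0(\tfrac23t_*)-1-n_1e^{-2t_*\eps_1/3}.
\end{align*}
By $\Theta\le\Theta_0$, the levels from $\eps_2$ on contribute at least $-BR\,e^{-2\eps_2(t-t_*)/3}$. In all three cases $\frac23\eps_2\ge\eps_1$. So, with $x=t\eps_1$ and $x_*=t_*\eps_1$,
\begin{align}\label{large}
e^x\,\Theta\,\Sigma\ge\big[q(0)e^x+n_1q(x)\big]-BR\,e^{x_*}.
\end{align}
We bound the bracket from below by replacing $e^x$ with its second order Taylor polynomial at $x_*$, and minimizing the resulting quadratic over $x\ge x_*$. This gives the following values.
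\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccccccccc}
 & $t_*$ & $m$ & $q(0)$ & $n_1$ & $\eps_1,\ \eps_2$ & $B$ & $R$ & bracket & $BRe^{x_*}$\\ \hline
SU(3) & 3 & 1 & 1 & 18 & $\frac43,\ 3$ & 2.2 & 0.263 & $>64$ & $<32$\\
Sp(3) & 2.4 & 2 & 2.3 & 36 & $\frac74,\ 3$ & 1.36 & 4.52 & $>508$ & $<411$\\
Sp(4) & 2.19 & 2.5 & 3.605 & 64 & $\frac94,\ 4$ & 1.05 & 7.8 & $>1380$ & $<1131$
\end{tabular}
\end{center}
Thus $\Sigma>0$ for $t\ge t_*$, which completes SU(3) and Sp(3).

For Sp(4) the window $\frac{12}7\le t\le2.19$ is left. In the variable $z=8\pi^2/t$ it lies inside $[36,47]$. With $\psi=-\ln P$, equations (\ref{Sigma}) and (\ref{P}) give
\begin{align}\label{sz}
z\,\Sigma=z^3\,\frac{d^2\psi}{dz^2}-(84\pi^2-18z).
\end{align}
We evaluate $P$ by Poisson summation, as in the instanton expansion of \cite{gm}. The representations are labelled by integers $l_1>\dots>l_4>0$, with
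\begin{align*}
\eps+b=\tfrac14\sum_il_i^2,\qquad d\propto\prod_il_i\prod_{i<j}(l_i^2-l_j^2).
\end{align*}
By Heine's identity, $P$ is the determinant of the Gram matrix, summed over $l\in\mathbb Z$, of the Hermite functions of degrees $1,3,5,7$ for the weight $e^{-tl^2/4}$. The normalization is fixed by $P\to1$ at $t\to0$. Poisson summation brings this positive definite matrix to the form $1-W$, after conjugation by a diagonal matrix of signs. For odd $j\le k\le7$,
\begin{align*}
W_{jk}=2\sum_{p\ge1}w_{jk}(p^2z),\qquad w_{jk}(z)=-\sqrt{j!/k!}\;z^{(k-j)/2}e^{-z/2}L_j^{(k-j)}(z).
\end{align*}
Each $w=w_{jk}$ is positive at large $z$, decays there, and obeys the Laguerre equation
\begin{align*}
(zw')'=\Big(\frac z4-\frac{j+k+1}2+\frac{(k-j)^2}{4z}\Big)w .
\end{align*}
For $z>30$ the coefficient is positive, so $w$ is positive, decreasing and convex.

In particular $W$ has positive entries. As $1-W$ is positive definite, the Perron--Frobenius theorem shows that the spectral radius of $W$ is below one. Therefore
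\begin{align*}
\psi=\sum_{p\ge1}\frac1p\,\tr W^p
\end{align*}
is a sum of products of positive, decreasing, convex functions, and each such product is convex. Keeping only the term $2w_{77}(z)$, we obtain $z^3\psi''\ge H(z)$, where
\begin{align*}
H=2z^3w_{77}''=\frac{z^3e^{-z/2}}{10080}\big(&z^7-77z^6+2226z^5-30870z^4+217560z^3\\
&-758520z^2+1164240z-569520\big).
\end{align*}
By Rolle's theorem the polynomial has only real zeros, and none of them exceeds 30. Hence $\ln H$ is concave for $z>30$. Also
\begin{align*}
H(36)>190.9,\qquad H(42)>97.9,\qquad H(47)>36.8 .
\end{align*}
On each of $[36,42]$ and $[42,47]$, $H$ lies above the exponential through these values. It therefore lies above the tangent to that exponential at the midpoint. The end values of the two tangents exceed $(182,\,91)$ and $(89,\,30)$. The line $84\pi^2-18z$ is below $181.1,\ 73.1,\ 0$ at $z=36,42,47$. So (\ref{sz}) is positive on the window. Criterion (b) now holds for all five groups, and (I) is proved.

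We may now compare with the picture of \cite{f1,f2}. For $c>0$ the transition comes with a minimum of $E_0$, as found there for U(1), and (\ref{law}) gives the size of the coexistence region. For Sp($n\ge5$) the energy $E_0$ is convex and has no minimum. The instability is then due to the thermally excited representations, at couplings $\kappa$ of order $\beta$.

Our result for SU(2) differs from that of \cite{f2} because of the normalization. There the prefactor of the transfer-matrix is proportional to $\kappa^{1/2}$, whereas the free propagator in three coordinates requires the $\kappa^{3/2}$ of (\ref{V}). The difference adds $\ln\kappa$ to every level. This makes $E_0$ diverge at weak coupling, and so creates a minimum.

We close with the scope of the results. They concern sufficiently low temperatures. We have not computed the critical temperatures, and for the five groups (\ref{five}) nothing is claimed above $T_0$. The non-Abelian model has one spatial direction, so it has no commutator plaquettes, and it is not projected onto gauge singlets. As in \cite{f1}, the transition belongs to the 0-brane ensemble (\ref{G}), and no statement about the phases of the unreduced gauge theory follows from it.

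\end{document}
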